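\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfM}{\mathbf{M}}
\DeclareMathOperator{\ind}{ind}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\title{Existence, uniqueness and Morse index of multi-peak solutions to the nearly critical fractional Schr\"odinger equation in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions of
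\[
(-\Delta)^su+V(x)u=u^{\frac{N+2s}{N-2s}-\epsilon}\quad\text{in }\R^N,\qquad 0<s\le1,\quad N>2s,
\]
that concentrate at $k$ distinct points as $\epsilon\to0^+$, where $V$ is bounded and nonnegative. For $N\ge4s$ we show that any $k$ non-degenerate critical points of $V$ at which $V>0$ carry exactly one such solution. This solution is non-degenerate, and we compute its Morse index. Uniqueness and non-degeneracy were known for $\frac12<s\le1$ and $N\ge6s$. The condition $N\ge4s$ is optimal. For $2s<N<4s$ the statement is false, and we prove the same conclusions with $V$ replaced by a function built from the Green function of $(-\Delta)^s+V$. We also treat peaks at non-degenerate zeros of $V$, where a second threshold $N=4s+2$ appears. The proofs rest on a $C^2$ expansion of the reduced energy, obtained by moving the peaks with diffeomorphisms of $\R^N$.
\end{abstract}

\section{Introduction and main results}

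\subsection{Motivation and known results}

This paper deals with the problem
\begin{equation}\label{eq}
(-\Delta)^su+V(x)u=u^{p-\epsilon},\qquad u>0\quad\text{in }\R^N,
\end{equation}
where $0<s\le1$, $N>2s$, $p=\frac{N+2s}{N-2s}$ and $\epsilon>0$ is small. We always assume that $V\in L^\infty(\R^N)$ and $V\ge0$.

For $s=1$, the blow-up of ground states was described by Pan and Wang \cite{PW} and by Wang \cite{W}. Solutions concentrating at stable critical points of $V$ were constructed by Micheletti and Pistoia \cite{MP} and, for $N\ge5$ and without a smallness condition on $V$, by Cao, Liu and Luo \cite{CLL}. Liu, Tian, Xie and Yang \cite{LTXY} proved local uniqueness and computed the Morse index of these solutions for $N\ge6$.

For $0<s<1$, Cassani and Wang \cite{CW} studied ground states and proved their local uniqueness for radial potentials. The work closest to ours is that of Guo, Li, Liu and Yang \cite{GLLY}. For $N>4s$ they construct solutions with $k$ peaks at stable critical points $\xi_i^*$ of $V$ with $V(\xi_i^*)>0$. When these critical points are non-degenerate, they prove non-degeneracy and local uniqueness under the further restrictions
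\[
\tfrac12<s<1,\qquad N\ge6s .
\]
The arguments of \cite{LTXY,GLLY} combine local Pohozaev identities with weighted $L^\infty$ estimates, and the restrictions come from the size of the remainder in those estimates.

Several related problems have also been studied. Uniqueness and the Morse index for the semiclassical fractional equation with a fixed subcritical exponent are obtained in \cite{DFGX}. For nearly critical problems on bounded domains, see \cite{Rey,Gl,BLR} when $s=1$ and \cite{DLS,DIS} when $s<1$. The role of the Robin function of $(-\Delta)^s+V$ for $2s<N<4s$ is known from the fractional Brezis--Nirenberg problem \cite{DK}.

Our aim is to remove the restrictions on $s$ and $N$, to compute the Morse index, and to allow $V$ to vanish at the peaks.

\subsection{Problem setup and main results}

Put
\[
a=\frac{N-2s}2,\qquad 2^*=\frac{2N}{N-2s},\qquad 2_*=\frac{2N}{N+2s},\qquad q=p-\epsilon,\qquad r=\frac{N(q-1)}{2s}=2^*-\frac{N\epsilon}{2s}.
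\]
We write $|\cdot|_t$ for the norm of $L^t(\R^N)$. Let $D^s$ be the completion of $C_c^\infty(\R^N)$ for the scalar product $\langle u,w\rangle=\int(-\Delta)^{s/2}u\,(-\Delta)^{s/2}w$, with norm $\|\cdot\|_D$. Set
\[
\cH=\Big\{u\in D^s:\int Vu^2<\infty\Big\},\qquad Q(u,w)=\langle u,w\rangle+\int Vuw,\qquad\|u\|^2=Q(u,u).
\]
A \emph{solution} of \eqref{eq} is a positive $u\in X:=\cH\cap L^r$ with $Q(u,w)=\int u^qw$ for all $w\in\cH$. It is \emph{non-degenerate} if the form $Q(w,w)-q\int u^{q-1}w^2$ has trivial kernel in $\cH$. Its \emph{Morse index} is the maximal dimension of a subspace on which this form is negative definite.

Let $U=\gamma_{s,N}(1+|x|^2)^{-a}$ be the standard solution of $(-\Delta)^sU=U^p$, and let
\[
U_{\lambda,\xi}=\lambda^aU(\lambda(\cdot-\xi)),\qquad b=\int U^p,\qquad A=\frac{a^2}N\int U^{2^*},\qquad \vartheta_n(\lambda)=\int_{B_1}|x|^nU_{\lambda,0}^2 .
\]
Throughout, $\xi^*=(\xi_1^*,\dots,\xi_k^*)$ consists of $k\ge1$ distinct points of $\R^N$.

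\begin{definition}\label{def}
A sequence $u_n$ of solutions of \eqref{eq} with $\epsilon=\epsilon_n\to0$ \emph{concentrates at $\xi^*$} if there are $\lambda_{i,n}\to\infty$ and $\xi_{i,n}\to\xi_i^*$ such that
\[
\Big|u_n-\sum_iU_{\lambda_{i,n},\xi_{i,n}}\Big|_{2^*}+\Big|u_n-\sum_iU_{\lambda_{i,n},\xi_{i,n}}\Big|_{r}\to0 .
\]
We say that $\xi^*$ \emph{carries a unique non-degenerate family of index $j$} if the following hold.
\begin{itemize}
\item There are solutions $u_\epsilon$, $0<\epsilon<\epsilon_0$, which concentrate at $\xi^*$ as $\epsilon\to0$.
\item Each $u_\epsilon$ is non-degenerate and has Morse index $j$.
\item Every sequence concentrating at $\xi^*$ satisfies $u_n=u_{\epsilon_n}$ for large $n$.
\end{itemize}
\end{definition}

No rate of concentration is assumed, and the $\lambda_{i,n}$ need not be comparable. The peak solutions of \cite{GLLY,LTXY} belong to this class, because the weight used there to measure the remainder is bounded in $L^{2^*}\cap L^r$. If $\liminf_{|x|\to\infty}V>0$ and $\|u_n\|$ is bounded, the condition in $L^r$ follows from the one in $L^{2^*}$ by interpolation.

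We write $\ind$ for the number of negative eigenvalues of a symmetric matrix.

\begin{theorem}\label{T1}
Let $0<s\le1$ and $N\ge4s$. Suppose that $V$ is $C^2$ near each $\xi_i^*$, that $\xi_i^*$ is a non-degenerate critical point of $V$, and that $V(\xi_i^*)>0$. Then $\xi^*$ carries a unique non-degenerate family of index
\[
k+\sum_{i=1}^k\ind D^2V(\xi_i^*).
\]
Its concentration parameters satisfy $\epsilon^{-1}V(\xi_i^*)\vartheta_0(\lambda_i)\to A/s$.
\end{theorem}

Here $\vartheta_0(\lambda)$ is of order $\lambda^{-2s}$ if $N>4s$, and of order $\lambda^{-2s}\log\lambda$ if $N=4s$.

In lower dimensions the Green function enters. Let $\Gamma(x)=c|x|^{-2a}$ be the fundamental solution of $(-\Delta)^s$, and let $\Gamma_y=\Gamma(\cdot-y)$. Suppose that $V\Gamma_y^2\in L^1_{loc}$. This holds for every $y$ if $N<4s$, and it holds at a non-degenerate zero of $V$ if $N<4s+2$. Let $H_y\in D^s$ be the minimizer in
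\begin{equation}\label{Robin}
R_V(y)=\min_{h\in D^s}\Big\{\|h\|_D^2+\int V(\Gamma_y-h)^2\Big\}.
\end{equation}
Then $G_y=\Gamma_y-H_y$ is the Green function of $(-\Delta)^s+V$ with pole $y$, and $R_V$ is its Robin function. It is positive unless $V\equiv0$. For distinct points $\xi_i$ of this kind we put
\[
H(x,y)=\langle H_x,H_y\rangle+\int VG_xG_y,\qquad
\bfM_{ij}(\xi)=\begin{cases}R_V(\xi_i),&i=j,\\ H(\xi_i,\xi_j)-\Gamma(\xi_i-\xi_j),&i\ne j.\end{cases}
\]
This is the analogue of the matrix of Bahri, Li and Rey \cite{BLR}. For $N<4s$, on the open set where $\bfM(\xi)$ is positive definite, we define as in \cite{BLR}
\begin{equation}\label{calF}
\cF(\xi)=\min_{\Lambda\in(0,\infty)^k}\Big\{\frac12\bfM(\xi)\Lambda\cdot\Lambda-\sum_i\log\Lambda_i\Big\}.
\end{equation}
For $k=1$ this is $\frac12\log R_V+\frac12$.

\begin{theorem}\label{T2}
Let $0<s\le1$ and $2s<N<4s$. Suppose that $V$ is $C^2$ near each $\xi_i^*$ and that $\bfM(\xi^*)$ is positive definite. Then $\cF$ is $C^2$ near $\xi^*$. If $\xi^*$ is a non-degenerate critical point of $\cF$, then it carries a unique non-degenerate family of index $k+\ind D^2\cF(\xi^*)$. Moreover, $\epsilon^{-1}b^2\lambda_i^{-2a}\to A\Lambda_i^2/a$, where $\Lambda$ is the minimizer in \eqref{calF} at $\xi^*$.
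\end{theorem}

Next we drop the hypothesis $V(\xi_i^*)>0$ from Theorem \ref{T1}.

\begin{theorem}\label{T3}
Let $0<s\le1$ and $N\ge4s$. Suppose that $V$ is $C^2$ near each $\xi_i^*$ and that $\xi_i^*$ is a non-degenerate critical point of $V$. Let $\cZ=\{i:V(\xi_i^*)=0\}$. If $N<4s+2$, assume that $\bfM((\xi_i^*)_{i\in\cZ})$ is positive definite; this is automatic when $\cZ$ has at most one element. Then $\xi^*$ carries a unique non-degenerate family of index $k+\sum_i\ind D^2V(\xi_i^*)$. For $i\in\cZ$, the quantity $\vartheta_2(\lambda_i)$ is comparable to $\epsilon$.
\end{theorem}

The last theorem treats $C^1$ potentials and shows that the hypotheses above are natural.

\begin{theorem}\label{T4}
Let $0<s\le1$ and $N>2s$, and let $V$ be $C^1$ near each $\xi_i^*$.
\begin{itemize}
\item[(i)] Let $N\ge4s$ and $V(\xi_i^*)>0$ for all $i$. If a sequence of solutions concentrates at $\xi^*$, then $\nabla V(\xi_i^*)=0$ for all $i$. Conversely, if each $\xi_i^*$ is an isolated zero of $\nabla V$ of nonzero local degree, then solutions concentrating at $\xi^*$ exist for all small $\epsilon$.
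\item[(ii)] Let $N<4s$ and let $\bfM(\xi^*)$ be positive definite. Then $\cF$ is $C^1$ near $\xi^*$, and both assertions of (i) hold with $\nabla\cF$ at $\xi^*$ in place of $\nabla V$ at the points $\xi_i^*$.
\item[(iii)] In Theorems \ref{T2} and \ref{T3}, replace the positivity of $\bfM$ by the assumption that none of its principal minors vanishes. If $\bfM$ is not positive definite, then no sequence concentrates at $\xi^*$.
\item[(iv)] If $2s<N<4s$, there is a smooth $V$ with $1\le V\le4$ and with a non-degenerate critical point at $0$, of any prescribed index, such that no one-peak sequence concentrates at $0$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{T1} contains the non-degeneracy and uniqueness theorems of \cite{GLLY}, and by Theorem \ref{T4}(iv) its range of $(N,s)$ cannot be enlarged. For $s=1$, Theorems \ref{T1} and \ref{T2} add the dimensions $N=3,4,5$ to the results of \cite{LTXY}.
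\end{remark}

\begin{remark}
We only consider peaks at distinct points. Several bubbles collapsing to one point, as in \cite{BE}, are not covered. Nor do we treat degenerate zeros of $V$ when $N\ge4s$, or matrices $\bfM$ with a vanishing principal minor.
\end{remark}

\subsection{The strategy of the proof}

We use a Lyapunov--Schmidt reduction with projected bubbles, as in \cite{Rey,BLR}. The exponent $r$ is the one preserved by the scaling of $(-\Delta)^su=u^q$. For this reason the problem is variational on $\cH\cap L^r$, even if $V$ vanishes at infinity.

The main difficulty is the differentiation of the reduced energy in $\xi$. Each derivative of a bubble costs a factor $\lambda$, whereas the Hessian we want has size $\epsilon$. We therefore do not differentiate the bubbles. Instead, we pull the functional back by diffeomorphisms which are similarities near the peaks. The peaks then stay fixed, and the derivatives fall on $V$ and on the kernel of $(-\Delta)^s$ away from the peaks. This shows that the second derivatives of the normalized reduced energy are asymptotically equicontinuous. An expansion in $C^0$ then holds automatically in $C^2$, and all our results follow from it.

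Pulling back by diffeomorphisms is the classical device of domain variations. Moving coordinates are also used in \cite{CCD} to obtain a $C^2$ expansion for an exponential biharmonic problem.

Section 2 contains the approximate solutions and the linear theory, and Section 3 the reduction. The $C^2$ expansion is proved in Section 4. Section 5 deals with existence, and Section 6 with non-degeneracy, the Morse index and uniqueness. The $C^0$ expansion is computed in Appendix A, and the example of Theorem \ref{T4}(iv) is given in Appendix B. Constants $C$ do not depend on $\epsilon$ or on the parameters of the bubbles.

\section{Preliminaries}

\subsection{The Green operator}

For $f\in L^{2_*}$, define $Gf\in\cH$ by $Q(Gf,w)=\int fw$ for all $w\in\cH$. If $f\ge0$, testing with $(Gf)_-$ and then with $(Gf-\Gamma*f)_+$ gives $0\le Gf\le\Gamma*f$. Since $\frac qr=\frac1r+\frac{2s}N$, the Hardy--Littlewood--Sobolev inequality yields $|Gf|_r\le C|f|_{r/q}$. Set $\|u\|_X=\|u\|+|u|_r$. By H\"older's inequality,
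\begin{equation}\label{GK}
\|G(Kw)\|\le C|K|_{N/2s}\|w\|,\qquad\|G(Kw)\|_X\le C|K|_{N/2s}\|w\|_X .
\end{equation}
The map $u\mapsto u_+^{q-1}$ from $L^r$ to $L^{N/2s}$ is uniformly continuous on bounded sets, uniformly for small $\epsilon$. Hence $u\mapsto G(u_+^q)$ is $C^1$ on $X$, and
\[
I(u)=\frac12\|u\|^2-\frac1{q+1}\int u_+^{q+1}
\]
is $C^2$ on $X$. The forms $I'(u)$ and $I''(u)$ extend continuously to $\cH$.

A nonzero $u\in X$ with $u=G(u_+^q)$ is nonnegative. It is in fact positive, because $((-\Delta)^s+c)u\ge u^q$ for $c>|V|_\infty$ and the resolvent kernel is positive. Thus it solves \eqref{eq}.

\subsection{The approximate solutions}

Fix $\rho>0$ so small that the balls $\Omega_i=B_{6\rho}(\xi_i^*)$ have disjoint closures and $V$ has the assumed regularity near $\overline{\Omega_i}$. Fix smooth cut-off functions $\eta_i,\tilde\eta_i,\chi_i$ which equal $1$ on the balls about $\xi_i^*$ of radii $2\rho,4\rho,5\rho$ and are compactly supported in those of radii $3\rho,5\rho,6\rho$, respectively. Let $\eta=\sum\eta_i$ and $\Omega=\bigcup\Omega_i$.

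We write $\theta=(\lambda_i,\xi_i)_{i=1}^k$. A sequence $(\epsilon,\theta)$, whose index we omit, is \emph{admissible} if
\[
\epsilon\to0,\qquad\lambda_i\to\infty,\qquad\epsilon\log\lambda_i\to0,\qquad|\xi_i-\xi_i^*|<\rho .
\]
Limits are taken along arbitrary admissible sequences. They are therefore uniform, as $\epsilon,\delta\to0$, on
\[
\Theta_{\epsilon,\delta}=\{\theta:\ \lambda_i>1/\delta,\ \ \epsilon\log\lambda_i<\delta,\ \ |\xi_i-\xi_i^*|<\rho\}.
\]
Define
\begin{gather*}
U_i=U_{\lambda_i,\xi_i},\qquad P_i=G(U_i^p),\qquad D_i=U_i-P_i,\qquad\alpha_i=\lambda_i^{a\epsilon/(q-1)},\\
W=W_\theta=\sum_i\alpha_iP_i,\qquad K_\theta=p\sum_iU_i^{p-1},\qquad\mu^2=\epsilon+\sum_i\Big(\lambda_i^{-2a}+\int_{\Omega_i}VU_i^2\Big).
\end{gather*}
Then $0\le P_i,D_i\le U_i$, $\alpha_i\to1$ and $\mu\to0$. The factor $\alpha_i$ is chosen so that $\alpha_iU_i=\lambda_i^{2s/(q-1)}U(\lambda_i(\cdot-\xi_i))$. Consequently,
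\begin{equation}\label{scal}
|(\alpha_iU_i)^q-\alpha_iU_i^p|_{2_*}\le C\epsilon,\qquad|(\alpha_iU_i)^{q-1}-U_i^{p-1}|_{N/2s}\to0 .
\end{equation}
We also have
\begin{equation}\label{tail}
U_i\le C\lambda_i^{-a}(1+|x|)^{-2a}\ \text{ outside }B_{2\rho}(\xi_i^*),\qquad\|(1-\eta)U_i\|_D+|U_i|_{L^1(\Omega)}\le C\lambda_i^{-a}.
\end{equation}

In the Hilbert space $D^s\times L^2$, with scalar product $(\cdot,\cdot)$ and norm $|\cdot|$, let $\Pi$ be the orthogonal projection onto the orthogonal complement of the closed subspace $\{(w,-\sqrt Vw):w\in\cH\}$. The equation for $P_i$ says that $(D_i,\sqrt VP_i)=\Pi(U_i,0)$. Since $\eta U_i\in\cH$, it follows that
\begin{equation}\label{proj}
(D_i,\sqrt VP_i)=\Pi\bff_i,\qquad\int U_i^pD_j=(\Pi\bff_i,\Pi\bff_j),\qquad\text{where }\bff_i=\big((1-\eta)U_i,\sqrt V\eta U_i\big).
\end{equation}
By \eqref{tail}, $|\bff_i|\le C\mu$. Hence $\|D_i\|_D+|\sqrt VP_i|_2\le C\mu$.

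\begin{lemma}\label{Lres}
Let $h_i=W-\alpha_iU_i$ and $f_\theta=W^q-\sum_i\alpha_iU_i^p$. Then:
\begin{itemize}
\item[(i)] $|h_i|_{L^{2^*}(\Omega_i)}\le C\mu$ and $|U_i^{p-1}h_i|_{L^{2_*}(\Omega_i)}=o(\mu)$;
\item[(ii)] $|f_\theta|_{2_*}=o(\mu)$ and $|f_\theta|_{r/q}\to0$;
\item[(iii)] $|W-\sum U_i|_{2^*}+|W-\sum U_i|_r\to0$ and $|qW^{q-1}-K_\theta|_{N/2s}\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $h_i=-\alpha_iD_i+\sum_{j\ne i}\alpha_jP_j$, and $P_j\le C\mu$ on $\Omega_i$ for $j\neq i$. This gives the first bound. Since $2_*<N/2s$, we have $|U_i^{p-1}|_{L^{2_*}(\Omega_i)}\to0$, which takes care of the terms $P_j$ in the second bound.

The functions $\hat D=\mu^{-1}\lambda_i^{-a}D_i(\xi_i+\cdot/\lambda_i)$ are bounded in $D^s$. For $\psi\in C_c^\infty$,
\[
|\langle\hat D,\psi\rangle|=\mu^{-1}\Big|\int VP_i\,\lambda_i^a\psi(\lambda_i(x-\xi_i))\Big|\le C\lambda_i^{-s}|\psi|_2\to0 .
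\]
So $\hat D\rightharpoonup0$. Multiplication by $U^{p-1}$ is compact from $D^s$ to $L^{2_*}$. Hence $|U_i^{p-1}D_i|_{2_*}=\mu|U^{p-1}\hat D|_{2_*}=o(\mu)$.

(ii) On $\Omega_i$ we have $|W^q-(\alpha_iU_i)^q|\le C((\alpha_iU_i)^{q-1}|h_i|+|h_i|^q)$. By (i) and \eqref{scal}, the norm of $W^q-\alpha_iU_i^p$ in $L^{2_*}(\Omega_i)$ is $o(\mu)+O(\mu^q+\epsilon)=o(\mu)$. By \eqref{tail}, the norms of $U_j^p$ outside $\Omega_j$ and of $W^q$ outside $\Omega$ are $O(\mu^q)$. This proves the first claim. The second follows by interpolation, because $|f_\theta|_1\le C$ and $r/q\uparrow2_*$.

(iii) Convergence in $L^{2^*}$ is clear. Convergence in $L^r$ follows by interpolation, because $|U_i|_{t}\le C$ for fixed $t\in(\frac N{N-2s},2^*)$. The last claim follows from this, \eqref{scal} and \eqref{tail}.
\end{proof}

\subsection{The linear theory}

Let $Z_0,Z_1,\dots,Z_N$ be the derivatives of $U_{\lambda,\xi}$ in $\lambda,\xi^1,\dots,\xi^N$ at $(1,0)$. We use the following fact; see \cite{CFW}, and also \cite{DPS,Rey}. The eigenvalue problem $(-\Delta)^s\phi=\nu U^{p-1}\phi$ in $D^s$ has first eigenvalue $1$, with eigenspace $\R U$, and second eigenvalue $p$, with eigenspace $\operatorname{span}\{Z_0,\dots,Z_N\}$.

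Choose $\zeta_0,\dots,\zeta_N\in C_c^\infty(B_1)$ with $\int\zeta_lU=0$ and $\int\zeta_lZ_j=\delta_{lj}$. Put
\[
\zeta_{il}=\lambda_i^{N-a}\zeta_l(\lambda_i(\cdot-\xi_i)),\qquad\ell_\theta(u)=\Big(\int\zeta_{il}u\Big)_{i,l}\in\R^{k(N+1)},\qquad E_\theta=\{u\in\cH:\ell_\theta(u)=0\}.
\]
Since $|\zeta_{il}|\le CU_i^p$ and $\int\zeta_{il}U_i=0$, Lemma \ref{Lres}(i) gives
\begin{equation}\label{ellW}
|\ell_\theta(W)|=o(\mu).
\end{equation}

\begin{lemma}\label{Llin}
There are $c_0,\delta_1>0$ such that, eventually along any admissible sequence, the following holds whenever $|K-K_\theta|_{N/2s}\le\delta_1$. On $E_\theta$, the form $\|\phi\|^2-\int K\phi^2$ has index $k$ and no spectrum in $(-c_0,c_0)$. The operator
\[
\mathcal L_K(\phi,\bfc)=\Big(\phi-G(K\phi)-\sum c_{il}G\zeta_{il},\ \ell_\theta(\phi)\Big)
\]
has a uniformly bounded inverse on $\cH\times\R^{k(N+1)}$ and on $X\times\R^{k(N+1)}$.
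\end{lemma}

\begin{proof}
By \eqref{GK} it suffices to consider $K=K_\theta$. The space $E^0=\{\phi\in D^s:\int\zeta_l\phi=0\ \forall l\}$ meets $\operatorname{span}\{Z_l\}$ only at $0$. By compactness there is $c_1>0$ such that
\[
p\int U^{p-1}\phi^2\le(1-c_1)\|\phi\|_D^2\qquad\text{for }\phi\in E^0\text{ with }\int U^p\phi=0 .
\]
Consider a sequence $\phi\in E_\theta$ with $\|\phi\|=1$ and $\int U_i^p\phi=0$ for all $i$. Along a subsequence, $\lambda_i^{-a}\phi(\xi_i+\cdot/\lambda_i)\rightharpoonup\phi^{(i)}$ in $D^s$, and each $\phi^{(i)}$ satisfies the constraints above. Functions rescaled at different peaks are asymptotically orthogonal, so $\sum\|\phi^{(i)}\|_D^2\le1$. Hence
\[
\int K_\theta\phi^2\to\sum_ip\int U^{p-1}(\phi^{(i)})^2\le1-c_1 .
\]
Thus the form is uniformly positive on a subspace of codimension $k$.

Since $U\in E^0$, by density there is $\psi\in C_c^\infty\cap E^0$ with $\|\psi\|_D^2<p\int U^{p-1}\psi^2$. Its $k$ rescaled copies span a subspace of $E_\theta$ on which the form is uniformly negative. The min--max principle gives the first assertion.

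Rescaled copies of suitable cut-offs of the $Z_l$ give functions $\psi_{il}$, bounded in $\cH$, which are dual to the $\zeta_{il}$. To solve $\mathcal L_{K_\theta}(\phi,\bfc)=(g,\beta)$, write $\phi=\sum\beta_{il}\psi_{il}+\phi'$ with $\phi'\in E_\theta$. Testing with $E_\theta$ determines $\phi'$, and testing with the $\psi_{il}$ determines $\bfc$. Both come with uniform bounds.

Finally, let $g\in X$, and put $\frac1t=\frac qr-\frac1{2^*}\ge\frac{2s}N$. Since $\lambda_i\ge1$, scaling gives $|K_\theta|_t\le C$ and $|\zeta_{il}|_{r/q}\le C$. Therefore $|\phi|_r\le|g|_r+C|\phi|_{2^*}+C|\bfc|$.
\end{proof}

\begin{lemma}\label{Lmod}
Suppose that $|u-\sum U_i|_{2^*}\to0$, and put $\theta'=(e^{t_i}\lambda_i,\xi_i+y_i/\lambda_i)_i$. Then the map $(t,y)\mapsto\ell_{\theta'}(u)$ converges in $C^1$, near $0$, to a map which vanishes at $0$ and has differential $-\mathrm{Id}$ there.
\end{lemma}

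\begin{proof}
The functions $\lambda_i^{-a}u(\xi_i+\cdot/\lambda_i)$ converge to $U$ in $L^{2^*}_{loc}$. Thus the $(i,l)$ component converges in $C^1$ to $\int\zeta_l\,U_{e^{-t_i},-e^{t_i}y_i}$. The claim follows from the choice of $\zeta_l$.
\end{proof}

\section{The Lyapunov--Schmidt reduction}

\begin{proposition}\label{Pred}
There are $\delta,\delta_0>0$ such that, for $\epsilon<\delta$ and $\theta\in\Theta_{\epsilon,\delta}$, the system
\begin{equation}\label{aux}
u-G(u_+^q)=\sum c_{il}G\zeta_{il},\qquad\ell_\theta(u)=0
\end{equation}
has exactly one solution $(u_\theta,\bfc_\theta)$ with $\|u_\theta-W\|_X\le\delta_0$. It is a $C^1$ function of $\theta$ with values in $X\times\R^{k(N+1)}$. Along admissible sequences,
\begin{equation}\label{redest}
\|u_\theta-W\|_X\to0,\qquad\|u_\theta-W\|=o(\mu),\qquad\Phi_\epsilon(\theta):=I(u_\theta)=I(W)+o(\mu^2).
\end{equation}
\end{proposition}

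\begin{proof}
Write \eqref{aux} as $\mathcal G(u,\bfc)=0$. The differential of $\mathcal G$ is $\mathcal L_K$ with $K=qu_+^{q-1}$. By Lemma \ref{Lres}(iii), this $K$ is close to $K_\theta$ in $L^{N/2s}$ when $\|u-W\|_X\le\delta_0$ and $\delta,\delta_0$ are small. Moreover, $\mathcal G(W,0)=(-Gf_\theta,\ell_\theta(W))$ tends to $0$ in $X\times\R^{k(N+1)}$, by Lemma \ref{Lres}(ii) and \eqref{ellW}.

Hence $\mathrm{Id}-\mathcal L_{K_\theta}^{-1}\mathcal G$ is a contraction of $\{\|u-W\|_X\le\delta_0\}\times\R^{k(N+1)}$ into itself. This gives existence, uniqueness and the first estimate. The implicit function theorem gives the $C^1$ dependence.

Next, $\mathcal L_{\bar K}(u_\theta-W,\bfc_\theta)=-\mathcal G(W,0)$, where $\bar K$ is the average of $qu_+^{q-1}$ over the segment from $W$ to $u_\theta$. The right-hand side is $o(\mu)$ in $\cH\times\R^{k(N+1)}$, so Lemma \ref{Llin} gives the second estimate. The third follows from Taylor's formula, since $I'(W)$ has norm $o(\mu)$ on $\cH$.
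\end{proof}

The next result reduces all our questions to the function $\Phi_\epsilon$.

\begin{proposition}\label{Pcor}
After decreasing $\delta$, the following hold.
\begin{itemize}
\item[(i)] $\Phi_\epsilon$ is $C^2$, and $u_\theta$ solves \eqref{eq} if and only if $\nabla\Phi_\epsilon(\theta)=0$. In that case $u_\theta$ has Morse index $k+\ind D^2\Phi_\epsilon(\theta)$, and it is non-degenerate if and only if $D^2\Phi_\epsilon(\theta)$ is invertible.
\item[(ii)] Every sequence of solutions concentrating at $\xi^*$ is eventually of the form $u_\theta$, for an admissible sequence of critical points $\theta$ of $\Phi_\epsilon$ with $\xi\to\xi^*$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Differentiating $\ell_\theta(u_\theta)=0$ gives
\[
B(\theta):=\ell_\theta(\partial_\theta u_\theta)=-(\partial_\theta\ell_\theta)(u_\theta).
\]
This square matrix is $C^1$ in $\theta$, and it is invertible by Lemma \ref{Lmod}. Since $I'(u_\theta)=\bfc_\theta\cdot\ell_\theta$, we have $\nabla\Phi_\epsilon=\bfc_\theta\cdot B(\theta)$. So $\Phi_\epsilon$ is $C^2$, and its gradient vanishes exactly when $\bfc_\theta=0$.

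At such a point $I''(u_\theta)[\partial_\theta u_\theta,\cdot]=\partial_\theta\bfc_\theta\cdot\ell_\theta$. Hence the decomposition $\cH=E_\theta\oplus\operatorname{span}\{\partial_\theta u_\theta\}$ is orthogonal for $I''(u_\theta)$. On the second summand, $I''(u_\theta)$ has the matrix $\partial_\theta\bfc_\theta\cdot B=D^2\Phi_\epsilon$. On the first, it is non-degenerate of index $k$, by Lemma \ref{Llin}.

(ii) Let $u,\lambda_i,\xi_i$ be as in Definition \ref{def}. The function $v=\lambda_i^{-a}u(\xi_i+\cdot/\lambda_i)$ satisfies
\[
(-\Delta)^sv+\lambda_i^{-2s}V(\xi_i+\cdot/\lambda_i)v=\lambda_i^{-a\epsilon}v^q .
\]
It converges to $U$ weakly in $L^{2^*}$ and strongly in $L^{2^*}_{loc}$. Testing with a nonzero $0\le\psi\in C_c^\infty$ gives $\lambda_i^{-a\epsilon}\to1$. So the sequence of parameters is admissible.

By Lemma \ref{Lmod}, we may change $\theta$ by some $(t,y)\to0$ so that $\ell_\theta(u)=0$. By Lemma \ref{Lres}(iii) and the interpolation used in its proof, $u-W_\theta\to0$ in $L^{2^*}\cap L^r$ after this change. Since $u-W=G(u^q-W^q)+Gf_\theta$, we get
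\[
\|u-W\|\le C(|u|_r+|W|_r)^{q-1}|u-W|_{2^*}+C|f_\theta|_{2_*}\to0 .
\]
The uniqueness in Proposition \ref{Pred} gives $u=u_\theta$ and $\bfc_\theta=0$.
\end{proof}

\section{Expansion of the reduced energy in $C^1$ and $C^2$}

From now on $V$ is $C^m$ near the points $\xi_i^*$, with $m\in\{1,2\}$. Let $\cZ=\{i:V(\xi_i^*)=0\}$ if $N\ge4s$, and $\cZ=\emptyset$ if $N<4s$. When $\cZ\ne\emptyset$ we assume that $m=2$ and that $S_i=D^2V(\xi_i^*)$ is positive definite for $i\in\cZ$. We write $S_i[x]=S_ix\cdot x$.

\subsection{Scales and the limit function}

We distinguish three types of peaks. To each we attach a scale $\omega_i(\lambda)$, an exponent $\sigma_i$, and a block of a matrix $M(y)$, defined for $y=(y_1,\dots,y_k)$ near $0$.
\[
\begin{array}{c|l|c|c|l}
\text{type}&\text{condition}&\omega_i&\sigma_i&\text{block of }M(y)\\ \hline
\text{(a)}&N\ge4s,\ i\notin\cZ&\vartheta_0&2s&\operatorname{diag}\,V(\xi_i^*+y_i)\\
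\text{(b)}&N\ge4s+2,\ i\in\cZ&\vartheta_2&2s+2&\operatorname{diag}\,\Delta V(\xi_i^*)/(2N)\\
\text{(c)}&N<4s&b^2\lambda^{-2a}&2a&\bfM(\xi^*+y)\\
\text{(c)}&4s\le N<4s+2,\ i\in\cZ&b^2\lambda^{-2a}&2a&\bfM((\xi_i^*)_{i\in\cZ})
\end{array}
\]
Entries of $M$ between peaks of different types are zero.

As $\lambda\to\infty$, $\vartheta_n(\lambda)$ is asymptotic to a positive multiple of $\lambda^{-2s-n}$, $\lambda^{-2s-n}\log\lambda$ or $\lambda^{-2a}$, according as $N>4s+n$, $N=4s+n$ or $N<4s+n$. This has the following consequences.
\begin{itemize}
\item $\omega_i(e^t\lambda)/\omega_i(\lambda)\to e^{-\sigma_it}$, locally uniformly in $t$.
\item $\lambda^{-2a}=o(\omega_i)$ for types (a) and (b).
\item If $i\notin\cZ$, then $\omega_i$ is comparable to $\vartheta_0$. If $i\in\cZ$, then $\omega_i$ is comparable to $\vartheta_2$, and $\vartheta_2=o(\vartheta_0)$.
\end{itemize}

Fix an admissible sequence $(\epsilon,\theta^0)$ with $\xi^0\to\xi^*$, and define
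\[
\begin{array}{lll}
\kappa_i=\omega_i(\lambda_i^0),&d_i=1,&i\notin\cZ,\\[1mm]
\kappa_i=\omega_i(\lambda_i^0)+|\xi_i^0-\xi_i^*|^2\vartheta_0(\lambda_i^0),\quad&d_i^2=\kappa_i/\vartheta_0(\lambda_i^0),\quad&i\in\cZ,
\end{array}
\qquad\kappa=\epsilon+\sum_i\kappa_i .
\]
For $i\in\cZ$ we have $|\xi_i^0-\xi_i^*|\le d_i\to0$. Along a subsequence,
\[
\frac\epsilon\kappa\to\bar\epsilon,\qquad\frac{\kappa_i}\kappa\to\bar\kappa_i,\qquad\frac{\omega_i(\lambda_i^0)}\kappa\to\nu_i^2,\qquad\frac{\xi_i^0-\xi_i^*}{d_i}\to\bar y_i ,
\]
with $\nu_i\ge0$. These limits satisfy
\begin{equation}\label{rel}
\bar\epsilon+\sum_i\bar\kappa_i=1,\qquad\bar\kappa_i=\nu_i^2+\bar\kappa_i|\bar y_i|^2,\qquad\bar y_i=0\ \text{ for }i\notin\cZ .
\end{equation}

For $z=(t,y)\in\R^k\times\R^{kN}$ with $|z|\le z_0$, where $z_0>0$ is small and fixed, put
\[
\theta(z)=(e^{t_i}\lambda_i^0,\ \xi_i^0+d_iy_i)_i,\qquad F_\epsilon(z)=\frac1\kappa\Big(\Phi_\epsilon(\theta(z))-e_\epsilon\sum_i(\alpha_i^0)^2\Big).
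\]
Here $e_\epsilon=\frac12\int U^{p+1}-\frac1{q+1}\int U^{q+1}$, and $\alpha_i^0$ is the value of $\alpha_i$ at $\theta^0$.

Let $w_i(x)=d_i^2+|x-\xi_i^0|^2$. Then $V\le Cw_i$ on $\Omega_i$. At the parameters $\theta(z)$ we have
\begin{equation}\label{wi}
\lambda_i^{-2a}+\int_{\Omega_i}w_iU_i^2\le C\kappa_i,\qquad\text{and hence}\qquad\mu^2\le C\kappa .
\end{equation}

\begin{proposition}\label{Pexp}
The function
\[
F(z)=A\bar\epsilon\sum_it_i+\frac12\sum_{i,j}M_{ij}(y)\nu_i\nu_je^{-(\sigma_it_i+\sigma_jt_j)/2}+\frac14\sum_{i\in\cZ}\bar\kappa_ie^{-2st_i}S_i[\bar y_i+y_i]
\]
is $C^m$, and $F_\epsilon\to F$ in $C^m$, on a fixed neighborhood of $0$.
\end{proposition}

Uniform convergence follows from \eqref{redest}, \eqref{wi} and Lemmas \ref{A1} and \ref{A2}. Indeed, $e_\epsilon\to\frac sN\int U^{2^*}$ and $\frac{2a}{p-1}=\frac{a^2}s$, so
\[
e_\epsilon\big(\alpha_i^2-(\alpha_i^0)^2\big)=e_\epsilon(\alpha_i^0)^2\big(e^{2a\epsilon t_i/(q-1)}-1\big)=A\epsilon t_i+o(\epsilon).
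\]
The rest of this section deals with the derivatives.

\subsection{Moving the peaks}

Define
\[
\varphi_z(x)=x+\sum_i\chi_i(x)\big(d_iy_i+(e^{-t_i}-1)(x-\xi_i^0)\big),\qquad J_z=\det D\varphi_z,\qquad T_zu=J_z^{1/2^*}u\circ\varphi_z .
\]
For small $z_0$, $\varphi_z$ is a diffeomorphism. It is the identity outside $\Omega$, and on $B_{5\rho}(\xi_i^*)$ it is the similarity $x\mapsto\xi_i^0+d_iy_i+e^{-t_i}(x-\xi_i^0)$. Therefore $T_z$ is a uniformly bounded isomorphism of $\cH$ and of $L^r$. It maps $E_{\theta(z)}$ onto $E:=E_{\theta^0}$. On $B_{5\rho}(\xi_i^*)$ it maps the $i$-th bubble of $\theta(z)$ to the $i$-th bubble of $\theta^0$.

Put $Q_z(v,v')=Q(T_z^{-1}v,T_z^{-1}v')$. A change of variables gives
\begin{equation}\label{Jz}
\cJ(z,v):=I(T_z^{-1}v)=\frac12Q_z(v,v)-\frac1{q+1}\int J_z^{\epsilon/2^*}v_+^{q+1}.
\end{equation}
We measure functions by
\[
[v]=\|(1-\eta)v\|_D+|v|_{L^1(\Omega)}+\Big(\sum_i\int_{\Omega_i}w_iv^2\Big)^{1/2}.
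\]
Clearly $[v]\le C\|v\|_D$. However, the bubbles are small in this sense. By \eqref{tail}, \eqref{wi}, the bound $\|D_i\|_D\le C\mu$ and \eqref{redest},
\begin{equation}\label{small}
[u_{\theta^0}]\le C\sqrt\kappa .
\end{equation}
Below, $\varpi$ denotes moduli of continuity which do not depend on the index of the sequence.

\begin{lemma}\label{LQ}
The form $Q_z$ is $C^m$ in $z$. For $1\le|\gamma|\le m$,
\[
|\partial_z^\gamma Q_z(v,v')|\le C[v][v'],\qquad|(\partial_z^\gamma Q_z-\partial_z^\gamma Q_{z'})(v,v')|\le\varpi(|z-z'|)[v][v'] .
\]
\end{lemma}

\begin{proof}
Write $Q_z(v,v')=B_z(v,v')+\int V_zvv'$, where $B_z(v,v')=\langle T_z^{-1}v,T_z^{-1}v'\rangle$ and $V_z=J_z^{2s/N}V\circ\varphi_z$.

\emph{The potential term.} Outside $\Omega$, $V_z$ does not depend on $z$. On $\Omega_i$ we have $|\partial_z^\gamma\varphi_z|\le C\sqrt{w_i}$ for all $|\gamma|\ge1$. Moreover,
\[
|(D^jV)\circ\varphi_z|\le Cw_i^{1-j/2}\qquad\text{on }\Omega_i,\quad0\le j\le m .
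\]
For $i\notin\cZ$ this holds because $w_i\ge1$ is bounded on $\Omega_i$. For $i\in\cZ$ it holds because $V$ and $\nabla V$ vanish at $\xi_i^*$ and $|\varphi_z-\xi_i^*|\le C\sqrt{w_i}$. The chain rule and the uniform continuity of $D^mV$ give
\[
|\partial_z^\gamma V_z|\le Cw_i,\qquad|\partial_z^\gamma V_z-\partial_z^\gamma V_{z'}|\le\varpi(|z-z'|)w_i .
\]

\emph{The form $B_z$.} Let $s<1$, and put $\hat v=J_z^{-1/2^*}v$. Then
\[
B_z(v,v')=\frac{c_{N,s}}2\iint\big(\hat v(x)-\hat v(x')\big)\big(\hat v'(x)-\hat v'(x')\big)\frac{J_z(x)J_z(x')}{|\varphi_z(x)-\varphi_z(x')|^{N+2s}}\,dx\,dx' .
\]
Every $z$-derivative of the kernel is bounded by $C|x-x'|^{-N-2s}$. The function $J_z^{-1/2^*}-1$ is smooth in $(z,x)$ and supported in $\Omega$, so multiplication by $J_z^{-1/2^*}$ is a smooth family of bounded operators on $D^s$. Thus $B_z$ is a smooth family of bounded forms on $D^s$, with uniform bounds on each derivative. For $s=1$ the same is clear from the formula for the Dirichlet integral. In particular, for every $\gamma$,
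\[
|\partial_z^\gamma B_z((1-\eta)v,(1-\eta)v')|\le C[v][v'] .
\]
By symmetry, it remains to estimate $\partial_z^\gamma B_z(\eta_iv,g)$ for $|\gamma|\ge1$, where $g$ is $v'$ or $(1-\eta)v'$.

The term $B_z(\eta_iv,\tilde\eta_ig)$ does not depend on $z$. Indeed, both arguments are supported where $\varphi_z$ is a single similarity, and $\langle\cdot,\cdot\rangle$ is invariant under the corresponding rescaling. The functions $\eta_iv$ and $(1-\tilde\eta_i)g$ have supports at distance at least $\rho$. So $B_z(\eta_iv,(1-\tilde\eta_i)g)$ vanishes if $s=1$, and for $s<1$ the formula above gives
\[
|\partial_z^\gamma B_z(\eta_iv,(1-\tilde\eta_i)g)|\le C|v|_{L^1(\Omega)}\int\frac{|v'(x)|}{(1+|x|)^{N+2s}}\,dx\le C[v][v'] .
\]
These bounds hold for all $|\gamma|\ge1$, so they also give the modulus of continuity.
\end{proof}

Every $z$-derivative of $J_z^{\epsilon/2^*}$ is $O(\epsilon)$ and is supported in $\Omega$. Also $\epsilon\le\kappa$. Hence \eqref{Jz} and Lemma \ref{LQ} give the following. If $\|v\|\le C$, $[v]\le C\sqrt\kappa$ and $1\le|\gamma|\le m$, then
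\begin{equation}\label{Jb}
\begin{gathered}
\|\partial_z^\gamma\cJ_v(z,v)\|_{\cH^*}\le C\sqrt\kappa,\qquad\|\partial_z^\gamma\cJ_{vv}(z,v)\|\le C,\\
|\partial_z^\gamma\cJ(z,v)-\partial_z^\gamma\cJ(z',v)|\le\kappa\,\varpi(|z-z'|).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition \ref{Pexp}]
Let $v_z=T_zu_{\theta(z)}\in E$. Then $\Phi_\epsilon(\theta(z))=\cJ(z,v_z)$, and $\cJ_v(z,v_z)$ vanishes on $E$.

\textbf{Step 1.} We claim that
\begin{equation}\label{Lip}
[v_z]\le C\sqrt\kappa,\qquad\|v_z-v_{z'}\|\le C\sqrt\kappa\,|z-z'| .
\end{equation}
By \eqref{redest}, Lemma \ref{Lres}(iii) and the action of $T_z$ on bubbles, $|v_z-W_{\theta^0}|_r\to0$ uniformly in $z$. Let $v$ lie on a segment joining two of the functions $v_z$. Then, in operator norm on $\cH$,
\begin{equation}\label{Hess}
\cJ_{vv}(z,v)=Q_z-\int K_{\theta^0}\,(\cdot)(\cdot)+o(1),\qquad\|Q_z-Q_{z'}\|\le C|z-z'| .
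\end{equation}
By Lemma \ref{Llin}, if $z_0$ is small, these forms and their averages are uniformly invertible on $E$. Let $\bar L$ be the average of $\cJ_{vv}(z',\cdot)$ over the segment from $v_{z'}$ to $v_z$. On $E$ we have
\begin{equation}\label{diff}
\bar L(v_z-v_{z'})=\cJ_v(z',v_z)-\cJ_v(z,v_z).
\end{equation}
Take first $z=0$. By \eqref{small} and \eqref{Jb}, $\|v_0-v_{z'}\|\le C\sqrt\kappa$, which gives the first bound in \eqref{Lip}. Now \eqref{Jb} applies to every $v_z$, and \eqref{diff} gives the second.

\textbf{Step 2.} We compute the derivatives. Since $v_{z'}$ is critical on $E$, we have $\cJ(z',v_{z'})-\cJ(z',v_z)=O(|z-z'|^2)$. Hence
\[
\kappa\nabla F_\epsilon(z)=\cJ_z(z,v_z).
\]
Let $m=2$, and let $L_z$ be the restriction of $\cJ_{vv}(z,v_z)$ to $E$. For fixed $\epsilon$, the map $z\mapsto v_z$ is continuous in $L^r$. So $\bar L\to L_z$ on $E$ as $z'\to z$. By \eqref{diff}, $v_z$ is differentiable in $\cH$, with $\partial_zv_z=-L_z^{-1}\cJ_{zv}(z,v_z)$. The function $\cJ_z$ is $C^1$ in $(z,v)$, with $v\in\cH$, because its nonlinear part is an integral over the bounded set $\Omega$. Therefore
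\[
\kappa D^2F_\epsilon(z)=\cJ_{zz}(z,v_z)-\cJ_{zv}(z,v_z)\,L_z^{-1}\,\cJ_{zv}(z,v_z).
\]

\textbf{Step 3.} By \eqref{Jb} and \eqref{Lip}, for $|\gamma|=m$,
\[
|\partial_z^\gamma\cJ(z,v_z)-\partial_z^\gamma\cJ(z',v_{z'})|\le\kappa\,\varpi(|z-z'|).
\]
If $m=2$, the same estimates show that $\cJ_{zv}(z,v_z)$ is bounded by $C\sqrt\kappa$ and is Lipschitz in $z$ with constant $C\sqrt\kappa$. By \eqref{Hess}, $\|L_z^{-1}-L_{z'}^{-1}\|\le C|z-z'|+o(1)$. In both cases $m=1,2$ we obtain
\begin{equation}\label{equi}
|D^mF_\epsilon(z)-D^mF_\epsilon(z')|\le\varpi(|z-z'|)+o(1),
\end{equation}
uniformly in $z$ and $z'$.

A difference quotient of order $m$ and step $h$ is an average of the corresponding derivative over a set of diameter at most $mh$. By \eqref{equi}, it differs from that derivative by at most $\varpi(mh)+o(1)$. For fixed $h$, the difference quotients of $F_\epsilon$ converge uniformly, because $F_\epsilon\to F$ uniformly. Letting $h\to0$, we see that $D^mF_\epsilon$ is uniformly Cauchy on $|z|\le z_0/2$. Hence $F\in C^m$ and $F_\epsilon\to F$ in $C^m$.
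\end{proof}

\begin{remark}\label{Rreg}
Choose $\xi^0=\xi^*$ and $\omega_i(\lambda_i^0)=\epsilon$. Then all $\nu_i$ are positive. Since $F$ is $C^m$ in $y$ for every small $t$, all entries of $M(y)$ are $C^m$.
\end{remark}

\section{Existence of multi-peak solutions}

Assume that $M(0)$ is positive definite. For small $y$, the function
\[
\Psi(\Lambda,y)=\frac12M(y)\Lambda\cdot\Lambda-\sum_i\log\Lambda_i,\qquad\Lambda\in(0,\infty)^k,
\]
is proper in $\Lambda$ and has a positive definite Hessian in $\Lambda$. So it has exactly one critical point $\Lambda(y)$, characterized by
\begin{equation}\label{Lam}
\Lambda_i\,(M(y)\Lambda)_i=1,\qquad i=1,\dots,k .
\end{equation}
By Remark \ref{Rreg}, $\Lambda(y)$ is $C^m$. When $\cZ=\emptyset$ we write $\cF(\xi^*+y)=\Psi(\Lambda(y),y)$, which is also $C^m$. For $N<4s$ this agrees with \eqref{calF}. For $N\ge4s$ it equals $\frac12\sum\log V(\xi_i^*+y_i)+\frac k2$.

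Define the \emph{model parameters} $\theta^*=\theta^*(\epsilon)$ by $\xi_i=\xi_i^*$ and
\begin{equation}\label{model}
\omega_i(\lambda_i^*)=\frac{2A}{\sigma_i}\Lambda_i(0)^2\,\epsilon,\qquad\lambda_i^*\to\infty .
\end{equation}
They are admissible. Let $\theta^*(z)$, $F_\epsilon^*$ and $F^*$ be the objects of Section 4 for $\theta^0=\theta^*$. No subsequence is needed here, and
\begin{equation}\label{modlim}
\bar\epsilon>0,\qquad\bar y=0,\qquad\bar\kappa_i=\nu_i^2=2A\bar\epsilon\,\Lambda_i(0)^2/\sigma_i .
\end{equation}
If $\cZ=\emptyset$, all $\sigma_i$ have a common value $\sigma$, and
\begin{equation}\label{FPsi}
F^*(t,y)=\frac{2A\bar\epsilon}\sigma\,\Psi(\Lambda,y)+\text{const},\qquad\Lambda_i=\Lambda_i(0)e^{-\sigma t_i/2}.
\end{equation}

We now show that every concentrating sequence is close to the model.

\begin{lemma}\label{Lapr}
Suppose that no principal minor of $M(0)$ vanishes. Let $\theta^0$ be an admissible sequence of critical points of $\Phi_\epsilon$ with $\xi^0\to\xi^*$. Then $M(0)$ is positive definite, $\nabla F^*(0)=0$, and $\theta^0=\theta^*(z)$ with $z\to0$.
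\end{lemma}

\begin{proof}
Apply Proposition \ref{Pexp} along any subsequence for which the limits in \eqref{rel} exist. It gives $\nabla F(0)=0$.

For $i\in\cZ$, the equation $\partial_{y_i}F(0)=0$ reads $\bar\kappa_iS_i\bar y_i=0$. So $\bar\kappa_i\bar y_i=0$, and by \eqref{rel} we have $\bar\kappa_i=\nu_i^2$ for all $i$. The equations $\partial_{t_i}F(0)=0$ now read
\begin{equation}\label{bal}
\tfrac12\sigma_i\,\nu_i\,(M(0)\nu)_i=A\bar\epsilon .
\end{equation}
If $\bar\epsilon=0$, then $\nu\ne0$ by \eqref{rel}. The principal submatrix of $M(0)$ on the support of $\nu$ is then singular, contrary to our assumption. Hence $\bar\epsilon>0$, and so $\nu_i>0$ and $(M(0)\nu)_i>0$ for all $i$.

By Lemma \ref{A2}, the off-diagonal entries of $M=M(0)$ are nonpositive. The identity
\[
Mx\cdot x=\sum_i\frac{(M\nu)_i}{\nu_i}x_i^2-\frac12\sum_{i\ne j}M_{ij}\nu_i\nu_j\Big(\frac{x_i}{\nu_i}-\frac{x_j}{\nu_j}\Big)^2
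\]
therefore shows that $M$ is positive definite.

Since $\sigma_i$ is constant on each block of $M$, \eqref{bal} says that the vector $(\nu_i\sqrt{\sigma_i/(2A\bar\epsilon)})_i$ solves \eqref{Lam} at $y=0$. So the limits are those of \eqref{modlim}, whatever the subsequence, and $F=F^*$. In particular $\omega_i(\lambda_i^0)/\omega_i(\lambda_i^*)\to1$, and so $\lambda_i^0/\lambda_i^*\to1$. The numbers $d_i$ of $\theta^0$ and of $\theta^*$ then have ratio tending to $1$. As $\bar y=0$, we conclude that $\theta^0=\theta^*(z)$ with $z\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Part (iii) follows from Proposition \ref{Pcor}(ii) and Lemma \ref{Lapr}. Part (iv) is proved in Appendix B.

In parts (i) and (ii) we have $\cZ=\emptyset$, and $M(0)$ is positive definite. Note that $\nabla\cF(\xi^*+y)=\partial_y\Psi(\Lambda(y),y)$. If a sequence concentrates at $\xi^*$, then Proposition \ref{Pcor}(ii), Lemma \ref{Lapr} and \eqref{FPsi} give $\nabla\cF(\xi^*)=0$. For $N\ge4s$ this means that $\nabla V(\xi_i^*)=0$ for all $i$.

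Conversely, suppose that $\xi^*$ is an isolated zero of $\nabla\cF$ of nonzero degree. For $N\ge4s$ this degree is the product of the local degrees of $\nabla V$. Consider the linear homotopy between
\[
\big(\partial_\Lambda\Psi,\ \partial_y\Psi\big)\qquad\text{and}\qquad\big(\Lambda-\Lambda(y),\ \nabla\cF(\xi^*+y)\big).
\]
By strict convexity, its first component vanishes only when $\Lambda=\Lambda(y)$. There the two second components agree. Hence $0$ is an isolated zero of $\nabla F^*$ of nonzero degree.

By Proposition \ref{Pexp} with $m=1$, $F_\epsilon^*$ has critical points $z_\epsilon\to0$. By Proposition \ref{Pcor}(i), the functions $u_{\theta^*(z_\epsilon)}$ solve \eqref{eq}. They concentrate at $\xi^*$ by \eqref{redest} and Lemma \ref{Lres}(iii).
\end{proof}

\section{Non-degeneracy, Morse index and local uniqueness}

\begin{proof}[Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}]
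In all three theorems $m=2$ and $M(0)$ is positive definite. For type (b), note that $\Delta V(\xi_i^*)=\operatorname{tr}S_i>0$. By \eqref{Lam} and \eqref{modlim}, $\partial_tF^*(0)=0$. The Hessian of $F^*$ in $t$ at $0$ is positive definite, because on each block $F^*(t,0)$ is, up to a constant, a positive multiple of the corresponding part of $\Psi$ in the variables $\Lambda_i=\Lambda_i(0)e^{-\sigma_it_i/2}$.

Suppose that $N\ge4s$. Since $\nabla V(\xi_i^*)=0$ and $\bar y=0$, we have $\partial_yF^*(0)=0$ and $\partial_t\partial_yF^*(0)=0$. The Hessian in $y$ is block diagonal, with blocks $\frac12\nu_i^2D^2V(\xi_i^*)$. So $0$ is a non-degenerate critical point of $F^*$, of index $\sum_i\ind D^2V(\xi_i^*)$.

Suppose that $N<4s$. The Schur complement of the block $D_\Lambda^2\Psi$ in $D^2\Psi$ at $(\Lambda(0),0)$ is $D^2\cF(\xi^*)$. By \eqref{FPsi}, $0$ is a non-degenerate critical point of $F^*$, of index $\ind D^2\cF(\xi^*)$.

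In both cases $F_\epsilon^*\to F^*$ in $C^2$. Hence there is a fixed neighborhood of $0$ in which $F_\epsilon^*$ has exactly one critical point $z_\epsilon$, for all small $\epsilon$. It is non-degenerate, it has the index computed above, and $z_\epsilon\to0$.

By Proposition \ref{Pcor}(i), $u_\epsilon=u_{\theta^*(z_\epsilon)}$ is a non-degenerate solution with the stated Morse index. It concentrates at $\xi^*$ by \eqref{redest} and Lemma \ref{Lres}(iii). The stated rates follow from \eqref{model}; for type (a) we have $\Lambda_i(0)^2=1/V(\xi_i^*)$.

Finally, let $u_n$ be any sequence concentrating at $\xi^*$. By Proposition \ref{Pcor}(ii) and Lemma \ref{Lapr}, $u_n=u_{\theta^*(z_n)}$, where $z_n\to0$ is a critical point of $F_{\epsilon_n}^*$. Hence $z_n=z_{\epsilon_n}$, and $u_n=u_{\epsilon_n}$, for large $n$.
\end{proof}

\appendix

\section{The energy of the approximate solutions}

Put
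\[
\mathcal E=\sum_i\int U_i^pD_i-\sum_{i\ne j}\int U_i^pP_j .
\]
For $i\ne j$ we have $\lambda_i^aU_i^p\rightharpoonup b\delta_{\xi_i}$ in the sense of measures, and $\lambda_j^aU_j-b\Gamma_{\xi_j}\to0$ uniformly away from $\xi_j$. Together with \eqref{tail}, this gives
\begin{equation}\label{int}
\int U_i^pU_j=\big(b^2\Gamma(\xi_i-\xi_j)+o(1)\big)(\lambda_i\lambda_j)^{-a}.
\end{equation}
By \eqref{proj} and \eqref{int}, every term of $\mathcal E$ is $O(\mu^2)$.

\begin{lemma}\label{A1}
Along admissible sequences, $I(W)=e_\epsilon\sum_i\alpha_i^2+\frac12\mathcal E+o(\mu^2)$.
\end{lemma}

\begin{proof}
Since $\alpha_i\to1$,
\[
\|W\|^2=\sum_{i,j}\alpha_i\alpha_j\int U_i^pP_j=\sum_i\alpha_i^2\int U^{p+1}-\mathcal E+o(\mu^2).
\]
Outside $\Omega$, the integral of $W^{q+1}$ is $O(\mu^{q+1})$. On $\Omega_i$,
\[
\frac{W^{q+1}}{q+1}=\frac{(\alpha_iU_i)^{q+1}}{q+1}+(\alpha_iU_i)^qh_i+O\big((\alpha_iU_i)^{q-1}h_i^2+|h_i|^{q+1}\big).
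\]
By Lemma \ref{Lres}(i) and \eqref{scal}, the last term has integral $o(\mu^2)$. By scaling and \eqref{tail}, the first has integral $\frac{\alpha_i^2}{q+1}\int U^{q+1}+O(\mu^{q+1})$. For the second, \eqref{scal} and \eqref{tail} give
\[
\int_{\Omega_i}(\alpha_iU_i)^qh_i=\alpha_i\int_{\R^N}U_i^ph_i+O(\epsilon\mu+\mu^{p+1})=-\int U_i^pD_i+\sum_{j\ne i}\int U_i^pP_j+o(\mu^2).
\]
Summing over $i$, we get
\[
\frac1{q+1}\int W^{q+1}=\sum_i\frac{\alpha_i^2}{q+1}\int U^{q+1}-\mathcal E+o(\mu^2),
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{A2}
In the setting of Section 4, at the parameters $\theta(z)$ and uniformly for $|z|\le z_0$,
\[
\mathcal E=\sum_{i,j}M_{ij}(y)\sqrt{\omega_i(\lambda_i)\omega_j(\lambda_j)}+\frac12\sum_{i\in\cZ}\vartheta_0(\lambda_i)S_i[\xi_i-\xi_i^*]+o(\kappa).
\]
Moreover, $M_{ij}(0)\le0$ for $i\ne j$.
\end{lemma}

\begin{proof}
Let $x$ be a point near which $\eta=1$ and for which $V\Gamma_x^2\in L^1_{loc}$. Put $\bff_x=((1-\eta)\Gamma_x,\sqrt V\eta\Gamma_x)$. The competitors of finite energy in \eqref{Robin} are the functions $(1-\eta)\Gamma_x-w$ with $w\in\cH$. Hence the minimizer exists and is unique, and
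\begin{equation}\label{HPi}
\Pi\bff_x=(H_x,\sqrt VG_x),\qquad H(x,x')=(\Pi\bff_x,\Pi\bff_{x'}).
\end{equation}
If $N<4s$, the map $x\mapsto\bff_x$ is continuous, and so $\bfM$ is continuous. Thus it suffices to prove the expansion along sequences for which $z$ converges. Then $\xi_i\to\bar\xi_i$, where $\bar\xi_i=\xi_i^*$ if $i\in\cZ$.

Fix a small $\varrho\in(0,\rho)$. We write $\simeq$ for equality up to an error $e$ with $\lim_{\varrho\to0}\limsup|e|/\kappa=0$. Split
\[
\bff_i=\bff_i'+\bff_i'',\qquad\bff_i''=\big(0,\ \mathbf 1_{B_\varrho(\xi_i)}\sqrt VU_i\big).
\]
Both parts have norm $O(\sqrt\kappa)$. For $w\in\cH$, H\"older's and Sobolev's inequalities give $|w|_{L^2(B_\varrho(\xi_i))}\le C\varrho^s\|w\|$. Hence $|\bff_i''-\Pi\bff_i''|\le C\varrho^s\sqrt\kappa$. Also $(\bff_i'',\bff_i')=0$, while for $j\ne i$ we have $(\bff_i'',\bff_j'')=0$ and $|(\bff_i'',\bff_j')|\le C\varrho^{N/2}\kappa$. By \eqref{proj},
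\begin{equation}\label{split}
\int U_i^pD_j\simeq\delta_{ij}\int_{B_\varrho(\xi_i)}VU_i^2+(\Pi\bff_i',\Pi\bff_j').
\end{equation}

\emph{The second term.} We have $|\bff_i'|\le C_\varrho\lambda_i^{-a}$, which is $o(\sqrt\kappa)$ for types (a) and (b). For type (c), $\lambda_i^a\bff_i'$ converges strongly to the vector obtained from $b\bff_{\bar\xi_i}$ by setting its second component to zero on $B_\varrho(\bar\xi_i)$. This vector tends to $b\bff_{\bar\xi_i}$ as $\varrho\to0$. By \eqref{HPi},
\[
(\Pi\bff_i',\Pi\bff_j')\simeq b^2H(\bar\xi_i,\bar\xi_j)(\lambda_i\lambda_j)^{-a}
\]
if both peaks are of type (c), and $(\Pi\bff_i',\Pi\bff_j')\simeq0$ otherwise.

\emph{The first term.} If $N<4s$, it is at most $C\varrho^{4s-N}\lambda_i^{-2a}\simeq0$. If $N\ge4s$, then $\int_{B_\varrho}U_{\lambda,0}^2=(1+o(1))\vartheta_0(\lambda)$. So for type (a) the first term is $\simeq V(\bar\xi_i)\vartheta_0(\lambda_i)$. For $i\in\cZ$, Taylor's formula at $\xi_i^*$, the bound \eqref{wi} and the radial symmetry of $U_i$ give
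\[
\int_{B_\varrho(\xi_i)}VU_i^2\simeq\frac12S_i[\xi_i-\xi_i^*]\,\vartheta_0(\lambda_i)+\frac{\operatorname{tr}S_i}{2N}\int_{B_\varrho}|x|^2U_{\lambda_i,0}^2 .
\]
The last integral equals $(1+o(1))\vartheta_2(\lambda_i)$ for type (b). For type (c) it is at most $C\varrho^{4s+2-N}\lambda_i^{-2a}\simeq0$.

Finally, $-\int U_i^pP_j=\int U_i^pD_j-\int U_i^pU_j$ for $i\ne j$. The quantity \eqref{int} is $o(\kappa)$ unless both peaks are of type (c). Inserting these estimates into \eqref{split} and letting $\varrho\to0$ proves the expansion.

For the sequence of Remark \ref{Rreg} and $z=0$, the same computation gives $M_{ij}(0)=-\lim\epsilon^{-1}\int U_i^pP_j\le0$ for $i\ne j$.
\end{proof}

\section{Optimality of the condition $N\ge4s$}

We prove Theorem \ref{T4}(iv). Let $2s<N<4s$, and consider potentials with $1\le V\le4$. Write $G_0^V=\Gamma_0-H_0^V$ to show the dependence on $V$.

Testing \eqref{Robin} with a fixed truncation of $\Gamma_0$ gives $\|H_0^V\|_D^2\le R_V(0)\le C$. Let $B=B_\varrho(3\varrho e_1)$. By Sobolev's inequality,
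\[
|G_0^V|_{L^2(B)}\ge c\varrho^{2s-N/2}-C\varrho^s,\qquad|G_0^V|_{L^2(B_2)}\le C .
\]
Since $2s-\frac N2<s$, we can fix a small $\varrho$ such that $|G_0^V|_{L^2(B)}\ge c_1>0$ for all these potentials.

Let $V_1:\R\to[2,3]$ be smooth and nondecreasing, constant near $0$, with $V_1'>0$ on $[2\varrho,5\varrho]$. Let $V_2\in C_c^\infty(B_1)$ have a non-degenerate critical point of the prescribed index at $0$. For small $\tau>0$ put
\[
V(x)=V_1(x_1)+\tau V_2(x),\qquad V^h=V(\cdot+he_1),\quad0<h<\varrho .
\]
Then $1\le V\le4$, and $0$ is a non-degenerate critical point of $V$ of the prescribed index. Moreover,
\[
V^h-V\ge h\big(c_2\mathbf 1_B-C\tau\mathbf 1_{B_2}\big),
\]
with $c_2>0$ independent of $\tau$ and $h$. By translation invariance, $R_V(he_1)=R_{V^h}(0)$. Using the minimizer for $V^h$ as a competitor for $V$ in \eqref{Robin}, we find
\[
R_V(he_1)-R_V(0)\ge\int(V^h-V)\big(G_0^{V^h}\big)^2\ge h\,(c_1^2c_2-C\tau).
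\]
So $\partial_1R_V(0)>0$ if $\tau$ is small. For $k=1$ we have $\cF=\frac12\log R_V+\frac12$, and hence $\nabla\cF(0)\ne0$. By Theorem \ref{T4}(ii), no one-peak sequence concentrates at $0$. \qed

\end{document}
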